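\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Cs}{$\mathrm{C}^*$-al\-ge\-bra}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Almost order zero maps, positivity, \\ and nuclear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
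\maketitle

\begin{abstract}
We find the optimal estimate in Sato's one variable characterization of 2-positive almost order zero maps: a defect $\delta$ produces an error asymptotic to $(\frac{2}{\pi}\delta\log\log\frac1\delta)^{1/2}$ in the worst case. We also prove that decomposition rank and nuclear dimension can be defined with merely positive maps, for all \Cs s. For the decomposition rank of unital \Cs s no positivity is needed at all. Examples show that the last statement fails for non-unital algebras and for nuclear dimension.
\end{abstract}

\section{Introduction}

A positive map between \Cs s has {\it order zero} if it sends orthogonal positive elements to orthogonal elements. The structure of such maps was described by M. Wolff \cite{Wol} and, in the completely positive case, by W. Winter and J. Zacharias \cite{WZ}. Completely positive order zero maps are the building blocks of decomposition rank \cite{KW} and of nuclear dimension \cite{WZ2}. In \cite{Sa}, Y. Sato proved two theorems which show that 2-positivity is enough for parts of this theory. The aim of this paper is to find the optimal form of both.

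The first part concerns almost order zero maps. For a 2-positive contraction $\varphi:A\to B$ we set $h_\varphi=\varphi^{**}(1_{A^{**}})$, which is the weak* limit of $\varphi(h_\lambda)$ for any approximate unit $(h_\lambda)$ of $A$. For $\delta>0$, let $\omega(\delta)$ be the supremum of
\[ \|\varphi(a)\varphi(b)-h_\varphi\varphi(ab)\| \]
over all \Cs s $A$, $B$, all 2-positive contractions $\varphi:A\to B$, all contractions $b\in A$, and all positive contractions $a\in A$ such that
\begin{equation}\label{defect}
\|\varphi(a)^2-\varphi(a^2)h_\varphi\|\leq\delta .
\end{equation}
By weak* lower semicontinuity of the norm, \eqref{defect} follows from the hypothesis $\limsup_\lambda\|\varphi(a)^2-\varphi(a^2)\varphi(h_\lambda)\|<\delta$ used in \cite{Sa}. Theorem 1.1 of \cite{Sa} amounts to $\omega(\delta)\to0$ as $\delta\to0$, with no stated rate. For unital maps the Schwarz inequality \cite{Choi} gives the bound $\sqrt\delta$. This bound fails in general, even up to a constant factor.

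\begin{theorem}\label{ThmModulus}
For all $\delta\in(0,1)$,
\[ \omega(\delta)^2\leq \delta\left(\frac2\pi\log\Big(1+\log\frac1\delta\Big)+6\right). \]
This estimate is optimal, including the constant $2/\pi$: as $\delta\to0$,
\[ \omega(\delta)^2=\frac2\pi\,\delta\log\log\frac1\delta+O(\delta), \]
and the lower bound is realized by completely positive contractions between matrix algebras.
\end{theorem}

The double logarithm comes from the Schur multiplier $(s-t)/(s+t)$, which A. B. Aleksandrov and V. V. Peller estimated up to constant factors in their work on the operator absolute value \cite[Section 4]{AP}. Our lower bound requires, in addition, an almost extremal matrix whose image under the multiplier gives a positive solution of a certain operator equation. Estimates in the converse direction, from almost preservation of orthogonality to \eqref{defect}, were obtained by T. Kochanek \cite{Ko}.

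The second part concerns decomposition rank, $\dr$, and nuclear dimension, $\dimnuc$ (Definition \ref{DefDim}). Theorem 1.2 of \cite{Sa} says that for unital separable \Cs s, 2-positive maps may be used in the definition of decomposition rank. Its proof relies on the fact that 2-positive order zero maps are completely positive (see also \cite{GT}), on Connes' theorem, and on the Choi--Effros lifting theorem. We lower 2-positivity to positivity, remove both assumptions on the algebra, and include nuclear dimension.

Below, $F=F_0\oplus\dots\oplus F_d$ is always a direct sum of finite dimensional \Cs s, and $\varphi_i$ is the restriction to $F_i$ of a map $\varphi$ defined on $F$. For a positive $e\in F$ we write $[0,e]=\{x\in F: 0\leq x\leq e\}$.

\begin{theorem}\label{ThmPositive}
For any \Cs{} $A$ and $d\in\N\cup\{0\}$ the following are equivalent.
\begin{enumerate}
\item $\dimnuc A\leq d$.
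\item For every finite set $S\subset A$ and $\varepsilon>0$ there exist $F=\bigoplus_{i=0}^dF_i$ and positive maps $\psi:A\to F$, $\varphi:F\to A$ such that each $\varphi_i$ has order zero and $\|\varphi\circ\psi(a)-a\|<\varepsilon$ for $a\in S$.
\item For every finite set $S$ of positive contractions in $A$ and $\varepsilon>0$ there exist $F=\bigoplus_{i=0}^dF_i$, a positive map $\varphi:F\to A$, and a positive element $e\in F$ such that each $\varphi_i$ has order zero, $\|\varphi(e)\|\leq1$, and
\[ \dist\big(a,\varphi([0,e])\big)<\varepsilon\quad\text{for }a\in S. \]
\end{enumerate}
Moreover, $\dr A\leq d$ is equivalent to {\rm(ii)} with $\psi$ and $\varphi$ contractive, and to {\rm(iii)} with $e=1_F$.
\end{theorem}

The proof is elementary: we write down a completely positive downward map explicitly. Condition (iii) is modelled on the one-way condition of \cite[Theorem 6.2 (iii)]{Sa}, with an order interval in place of the unit ball.

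It is natural to ask whether positivity can be dropped too. We say that $x$ and $y$ are {\it orthogonal} if $x^*y=xy^*=0$, and that a linear map {\it preserves orthogonality} if it sends orthogonal pairs to orthogonal pairs. For the decomposition rank of unital algebras, which is the setting of \cite{Sa}, the answer is yes.

\begin{theorem}\label{ThmUnital}
A unital \Cs{} $A$ satisfies $\dr A\leq d$ if and only if for every finite set $S$ of contractions in $A$ and $\varepsilon>0$ there exist $F=\bigoplus_{i=0}^dF_i$ and a linear contraction $\varphi:F\to A$ such that each $\varphi_i$ preserves orthogonality and every element of $S$ is within $\varepsilon$ of the image of the unit ball of $F$.
\end{theorem}

For non-unital algebras, and for nuclear dimension, the answer is no.

\begin{theorem}\label{ThmExample}
Let $B$ be a unital nuclear \Cs{} and $A=B\otimes\cK$. Then $\id_A$ is a point-norm limit of compositions $\varphi\circ\psi$ of self-adjoint complete contractions $\psi:A\to F_0\oplus F_1$ and $\varphi:F_0\oplus F_1\to A$. One can prescribe either of the following properties.
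\begin{enumerate}
\item $\varphi_0$ and $\varphi_1$ are completely positive and have order zero.
\item $\psi$ is completely positive, and $\varphi_0$ and $\varphi_1$ preserve orthogonality.
\end{enumerate}
The identity map of the unitization $A^\sim$ is a point-norm limit of compositions $\varphi\circ\psi$ through $F_0\oplus F_1\oplus F_2$, where $\psi$ is a self-adjoint complete contraction and each $\varphi_i$ is a $*$-homomorphism.
\end{theorem}

For $B=C([0,1]^{\N})$, both $A$ and $A^\sim$ have infinite nuclear dimension and infinite decomposition rank \cite[Section 2]{WZ2}. Hence, for either dimension, neither $\psi$ nor $\varphi$ can be allowed to be just a self-adjoint complete contraction in Theorem \ref{ThmPositive} (ii). Also, Theorem \ref{ThmUnital} and the one-way condition of \cite{Sa} do not extend to non-unital algebras.

We end this section with some notation. All maps are linear. For a \Cs{} $A$, we write $A_+$ for the positive cone, and $A^1$ and $A_+^1$ for the sets of contractions and of positive contractions. Inequalities involving scalars are read in $A^{**}$. The algebra of compact operators on $\ell^2$ is $\cK$. We put $[a,b]=ab-ba$, and $a\approx_\varepsilon b$ means $\|a-b\|\leq\varepsilon$. Recall that a positive map $\varphi$ on a unital \Cs{} has norm $\|\varphi(1)\|$.

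\section{Two operator inequalities}

For self-adjoint operators $h$, $x$, $y$ we set
\begin{equation}\label{defT}
T=xhx-x^2h-hx^2+hyh,\qquad Z=h(yh-x^2).
\end{equation}
Then $T=x[h,x]+Z$, and since $T$ is self-adjoint we also have $T=[x,h]x+Z^*$. Multiplying the first expression by $x$ on the right and the second by $x$ on the left, we get
\begin{equation}\label{Sylvester}
xT+Tx=Zx+xZ^*.
\end{equation}
The first lemma shows that $T$ controls the quantity in Theorem \ref{ThmModulus}. It refines the $2\times2$ matrix argument of \cite{Choi,Sa}.

\begin{lemma}\label{LemSchwarz}
Let $A$ be a unital \Cs, $\varphi:A\to B(\cH)$ a 2-positive contraction, and $a\in A$ self-adjoint. Define $T$ by \eqref{defT} with $h=\varphi(1)$, $x=\varphi(a)$, $y=\varphi(a^2)$. Then
\[ \sup_{b\in A^1}\|\varphi(a)\varphi(b)-h\varphi(ab)\|^2\leq\|T\|. \]
If $A=M_k$ and $\varphi(b)=V^*bV$ for some $V:\cH\to\C^k$, then the supremum equals $\|h\|\|T\|$.
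\end{lemma}

\begin{proof}
For $b\in A^1$ and $t>0$, set
\[ z=\begin{bmatrix}0&b^*\\ b&ta\end{bmatrix},\quad\text{so that}\quad
z^2=\begin{bmatrix}b^*b&tb^*a\\ tab&bb^*+t^2a^2\end{bmatrix}. \]
The map $\Phi=\varphi\otimes\id_{M_2}$ is positive, so it is completely positive on the commutative algebra $\mathrm{C}^*(1,z)$. Thus for $\zeta,\zeta'\in\cH\oplus\cH$,
\[ \langle\Phi(1)\zeta',\zeta'\rangle+2\Real\langle\Phi(z)\zeta,\zeta'\rangle+\langle\Phi(z^2)\zeta,\zeta\rangle\geq0. \]
Take $\zeta=(\eta,-t^{-1}h\xi)$ and $\zeta'=(0,x\xi)$ with $\xi,\eta\in\cH$, and let $t\to\infty$. We obtain
\[ \langle T\xi,\xi\rangle+2\Real\langle(x\varphi(b)-h\varphi(ab))\eta,\xi\rangle+\langle\varphi(b^*b)\eta,\eta\rangle\geq0. \]
As $\xi$ and $\eta$ are arbitrary, $\|x\varphi(b)-h\varphi(ab)\|^2\leq\|T\|\|\varphi(b^*b)\|\leq\|T\|$.

In the second case put $W=Vx-aVh$. Then $W^*W=T$, $V^*V=h$, and $x\varphi(b)-h\varphi(ab)=W^*bV$. The supremum of $\|W^*bV\|$ over $b\in M_k^1$ is $\|W\|\|V\|$, as one sees from $b$ of rank one.
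\end{proof}

Up to the constants, the next lemma follows from \cite[Section 4]{AP}. We use the same Fourier method, keeping track of the leading term.

\begin{lemma}\label{LemSylvester}
Let $L>0$, and let $x,T,Z\in B(\cH)$ satisfy \eqref{Sylvester} and $e^{-L}\leq x\leq1$. Then
\[ \|T\|\leq\left(2+\frac2\pi\log(1+L)\right)\|Z\|. \]
\end{lemma}

\begin{proof}
Let $Y=\Imag Z$. Since $\|\log x+L/2\|\leq L/2$, we have $\|[\log x,Y]\|\leq L\|Y\|$, and so
\[ \|x^{-ir}Yx^{ir}-x^{ir}Yx^{-ir}\|\leq\min\{2rL,\,2\}\|Y\|\quad\text{for }r>0. \]
Therefore the integral
\[ W=\int_0^\infty\frac{x^{-ir}Yx^{ir}-x^{ir}Yx^{-ir}}{\sinh\pi r}\,dr \]
converges in norm. Splitting it at $r=1/L$, and using $\sinh v\geq v$ and $\coth v\leq1+1/v$, we find
\[ \|W\|\leq\left(\frac2\pi+\frac2\pi\log\coth\frac{\pi}{2L}\right)\|Y\|\leq\left(1+\frac2\pi\log(1+L)\right)\|Z\|. \]

We claim that $xW+Wx=i(Yx-xY)$. By norm approximation and dominated convergence we may assume that $x$ has finite spectrum. Let $p_s$ be its spectral projection at $s$. The formula
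\[ \int_0^\infty\frac{2\sin ur}{\sinh\pi r}\,dr=\tanh\frac u2 \]
with $u=\log(s/t)$ gives $p_sWp_t=i\frac{t-s}{s+t}\,p_sYp_t$, which proves the claim.

It follows that $\Real Z+W$ solves \eqref{Sylvester}. As $x$ is positive and invertible, the solution is unique. Hence $T=\Real Z+W$.
\end{proof}

\section{Proof of Theorem \ref{ThmModulus}}

\begin{proof}[Proof of the upper bound]
Let $\varphi:A\to B$ be a 2-positive contraction, and let $a\in A_+^1$ satisfy \eqref{defect}. The map $\varphi^{**}$ is again a 2-positive contraction, and we represent $B^{**}$ faithfully on a Hilbert space $\cH$. Define $T$ and $Z$ by \eqref{defT} with $h=h_\varphi$, $x=\varphi(a)$, $y=\varphi(a^2)$. Then $\|Z\|\leq\delta$, and by Lemma \ref{LemSchwarz} it suffices to estimate $\|T\|$.

Let $P$ be the spectral projection of $x$ for $[\delta,1]$. Since $h$ and $x$ are positive contractions, $\|[h,x]\|\leq1$. From $T=x[h,x]+Z$ we get $\|(1-P)T\|\leq2\delta$, and so $\|T-PTP\|\leq4\delta$. The operators $xP$, $PTP$, $PZP$ satisfy \eqref{Sylvester} on $P\cH$. Lemma \ref{LemSylvester} with $L=\log(1/\delta)$ now gives
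\[ \|T\|\leq4\delta+\left(2+\frac2\pi\log\Big(1+\log\frac1\delta\Big)\right)\delta. \qedhere \]
\end{proof}

For the lower bound we need a solution of \eqref{Sylvester} which is both large and positive.

\begin{lemma}\label{LemMatrix}
For $n\in\N$ define $x,R\in M_n$ by
\[ x=\diag(s_1,\dots,s_n),\quad s_j=12^{-j},\qquad R_{jk}=\frac{1}{\pi(j-k+\frac12)}. \]
Then $\|R\|\leq1$, and the solution $G$ of $xG+Gx=Rx+xR^*$ satisfies
\[ G\geq\frac1{2\pi},\qquad \frac2\pi\log n-1\leq\|G\|\leq n. \]
\end{lemma}

\begin{proof}
The numbers $1/(\pi(m+\frac12))$, $m\in\mathbb{Z}$, are the Fourier coefficients of the unimodular function $ie^{-i\theta/2}$ on $(0,2\pi)$. Thus $R$ is a compression of a unitary.

The matrix $G$ is real and symmetric, with entries $G_{jk}=(s_kR_{jk}+s_jR_{kj})/(s_j+s_k)$. These have modulus at most $1$, so $\|G\|\leq n$. We compare $G$ with the matrix $G'$ given by $G'_{jk}=1/(\pi(|j-k|+\frac12))$. The diagonals agree, and for $m=j-k\geq1$,
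\[ |G_{jk}-G'_{jk}|=\frac{s_j}{s_j+s_k}|R_{kj}-R_{jk}|\leq\frac{8}{3\pi}12^{-m}. \]
Summing along rows gives $\|G-G'\|\leq16/(33\pi)<1/(2\pi)$.

For $0<t<1$, the Toeplitz matrix $[t^{|j-k|}]$ has the Poisson kernel as its symbol, so it dominates $\frac{1-t}{1+t}$. Hence
\[ \pi G'=\int_0^1[t^{|j-k|}]\,\frac{dt}{\sqrt t}\geq\int_0^1\frac{1-t}{1+t}\,\frac{dt}{\sqrt t}=\pi-2>1, \]
and $G\geq1/(2\pi)$. Finally,
\[ \|G'\|\geq\frac1n\sum_{j,k}G'_{jk}=\frac2\pi\left(1+\sum_{m=1}^{n-1}\frac{1-m/n}{m+\frac12}\right)\geq\frac2\pi\sum_{m=1}^{n-1}\frac1{m+\frac12}\geq\frac2\pi(\log n-1). \]
As $\frac2\pi+\frac1{2\pi}<1$, the lower bound for $\|G\|$ follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
Throughout, $\delta>0$ is sufficiently small. Let $n$ be the largest integer with $12^{-n}\geq\delta^{1/8}$, so that $\log n=\log\log(1/\delta)+O(1)$. Take $x$, $R$, $G$ from Lemma \ref{LemMatrix}. Define a real symmetric matrix $K$ by
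\[ K_{jj}=0,\qquad K_{jk}=\frac{R_{jk}-R_{kj}}{s_j^2-s_k^2}\quad(j\neq k). \]
Then $[x^2,K]=R-R^*$. Since $|s_j^2-s_k^2|\geq\delta^{1/4}$ for $j\neq k$, we have $\|K\|\leq2n\delta^{-1/4}\leq\delta^{-1/3}$. Set
\[ \delta'=(1-\delta^{1/2})\delta,\qquad h=1-\tfrac12\delta^{1/2}+\delta'K,\qquad y=h^{-1}(hx^2+\delta'R)h^{-1}. \]
We have $1-\delta^{1/2}\leq h\leq1$, and $y$ is self-adjoint because $[x^2,h]=\delta'(R-R^*)$. Moreover,
\begin{equation}\label{hyp}
\|yh-x^2\|=\delta'\|h^{-1}R\|\leq\delta.
\end{equation}
In the notation of \eqref{defT} we have $Z=\delta'R$, so \eqref{Sylvester} gives $T=\delta'G$.

It remains to realize $h$, $x$, $y$ as $\varphi(1)$, $\varphi(a)$, $\varphi(a^2)$. A direct expansion shows that
\[ h(y-xh^{-1}x)h=T-[h,x]^*h^{-1}[h,x]. \]
Here $\delta'/(2\pi)\leq T\leq n\delta$, while $\|[h,x]\|\leq2\delta^{2/3}$ shows that the last term is $O(\delta^{4/3})$. Therefore
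\[ D=h^{-1/2}(y-xh^{-1}x)h^{-1/2} \]
is positive, and $\|D\|=O(n\delta)\leq\delta^{1/2}$. The matrix $a_0=h^{-1/2}xh^{-1/2}$ satisfies $\delta^{1/8}\leq a_0\leq1/6$. As $\|D^{1/2}\|\leq\delta^{1/4}$, the matrix
\[ a=\begin{bmatrix}a_0&D^{1/2}\\ D^{1/2}&\frac12\end{bmatrix}\in M_{2n} \]
is a positive contraction. Define a completely positive contraction $\varphi:M_{2n}\to M_n$ by $\varphi(b)=V^*bV$, where $V\xi=(h^{1/2}\xi,0)$. Then
\[ \varphi(1)=h,\qquad\varphi(a)=x,\qquad\varphi(a^2)=h^{1/2}(a_0^2+D)h^{1/2}=y. \]
By \eqref{hyp} and the second part of Lemma \ref{LemSchwarz},
\[ \omega(\delta)^2\geq\|h\|\|T\|\geq(1-\delta^{1/2})^2\,\delta\left(\frac2\pi\log n-1\right)=\frac2\pi\,\delta\log\log\frac1\delta-O(\delta). \qedhere \]
\end{proof}

\section{One-way approximations by positive maps}

This section contains the two ingredients of Theorem \ref{ThmPositive}. The first says that the range of a positive order zero map on a finite dimensional algebra is fixed by a completely positive factorization. The first paragraph of the proof is the finite dimensional case of Wolff's theorem \cite{Wol}.

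\begin{lemma}\label{LemRetract}
Let $\varphi$ be a positive order zero map from a finite dimensional \Cs{} $C$ to a \Cs{} $A$, and let $h=\varphi(1)$. There exist a finite dimensional \Cs{} $E$, a completely positive contraction $\theta:A\to E$, and completely positive order zero maps $\sigma,\tau:E\to A$ such that
\begin{enumerate}
\item $\|\tau\|\leq1$, and $\tau\circ\theta(z)=z$ for all $z\in\varphi(C)$;
\item $\sigma(1)=h$, and $\sigma\circ\theta(a)=\tau\circ\theta(h^{1/2}ah^{1/2})$ for all $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $h\neq0$. For a projection $p\in C$, the sum $h=\varphi(p)+\varphi(1-p)$ is orthogonal. Thus $h$ commutes with $\varphi(p)$, and $(h+1/n)^{-1}\varphi(p)$ converges strongly in $A^{**}$ to the support projection of $\varphi(p)$. Since the projections span $C$, the strong limit
\[ \pi(x)=\lim_n(h+1/n)^{-1}\varphi(x) \]
defines a self-adjoint map $\pi:C\to A^{**}\cap\{h\}'$ with $\varphi=h\pi$. It takes orthogonal projections to orthogonal projections, so $\pi(x^2)=\pi(x)^2$ for self-adjoint $x$. By polarization,
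\begin{equation}\label{Jordan}
\pi(x)\pi(y)+\pi(y)\pi(x)=\pi(xy+yx)\quad\text{for }x,y\in C.
\end{equation}

Let $E\subset A^{**}$ be the $*$-algebra generated by $\pi(C)$. Its unit $\pi(1)$ is the support projection of $h$. Choose a basis $p_1,\dots,p_m$ of $C$ consisting of projections. By \eqref{Jordan} and induction on the length of a word, $E$ is spanned by the products $\pi(p_{j_1})\cdots\pi(p_{j_r})$ with $r\geq1$ and $j_1<\dots<j_r$. So $E$ is finite dimensional. Moreover,
\[ h\,\pi(p_{j_1})\cdots\pi(p_{j_r})=\varphi(p_{j_1})^{1/r}\cdots\varphi(p_{j_r})^{1/r}\in A. \]
Hence $\sigma(y)=hy$ defines an injective completely positive order zero map $E\to A$ with $\sigma(1)=h$.

Write $E=\bigoplus_jM_{r_j}$, with matrix units $e^{(j)}_{kl}$. Put $c_j=\|he^{(j)}_{11}\|>0$ and $c=\bigoplus_jc_j1_{r_j}\in E$. Since $\|he^{(j)}_{kk}\|=c_j$ for all $k$, the completely positive order zero map $\tau(y)=\sigma(c^{-1}y)$ is contractive.

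For each $j$, take a state of $A$ with value $c_j$ at $he^{(j)}_{11}\in A_+$, and extend its GNS representation normally to $A^{**}$. The cyclic vector $\xi_j$ satisfies $he^{(j)}_{11}\xi_j=c_j\xi_j$. It follows that $e^{(j)}_{11}\xi_j=\xi_j$ and $h\xi_j=c_j\xi_j$. Let $V_j$ be the isometry sending the $k$-th basis vector of $\C^{r_j}$ to $e^{(j)}_{k1}\xi_j$. Then $hV_j=c_jV_j$, and $yV_j=V_jy_j$ for $y=\bigoplus_jy_j\in E$. Therefore the completely positive contraction $\theta(a)=\bigoplus_jV_j^*aV_j$ satisfies
\[ \theta(hy)=cy,\qquad\theta(h^{1/2}ah^{1/2})=c\,\theta(a)\qquad(y\in E,\ a\in A). \]
The first identity, with $y\in\pi(C)$, gives (i), and the second gives (ii).
\end{proof}

The second ingredient extracts multiplicative information from order relations. For $m\in\N$ and $l=1,\dots,m$, let
\[ f_l(t)=\min\{1,\max\{0,\,mt-l+1\}\},\qquad t\in[0,1]. \]
Note that $f_l(0)=0$ and $\frac1m\sum_lf_l(t)=t$.

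\begin{lemma}\label{LemRamp}
For $\varepsilon>0$ there exist $m\in\N$ and $\eta\in(0,\varepsilon)$ with the following property. If $A$ is a \Cs{} and $a,k,z_1,\dots,z_m\in A_+^1$ satisfy
\[ z_l\leq f_l(a)+\eta,\qquad 0\leq k-z_l\leq1-f_l(a)+\eta\qquad(l=1,\dots,m), \]
then $k^{1/2}ak^{1/2}\approx_\varepsilon\frac1m\sum_lz_l$.
\end{lemma}

\begin{proof}
Let $P_l,Q_l,R_l\in A^{**}$ be the spectral projections of $a$ for $[0,\frac{l-1}m]$, $(\frac{l-1}m,\frac lm)$, and $[\frac lm,1]$, respectively. Put $\Delta_l=kf_l(a)-z_l$. Since $f_l(a)P_l=0$ and $f_l(a)R_l=R_l$, we have
\begin{align*}
\|\Delta_lP_l\|^2&=\|z_lP_l\|^2\leq\|P_lz_lP_l\|\leq\eta,\\
\|\Delta_lR_l\|^2&=\|(k-z_l)R_l\|^2\leq\|R_l(k-z_l)R_l\|\leq\eta.
\end{align*}
The projections $Q_1,\dots,Q_m$ are mutually orthogonal and $\|\Delta_l\|\leq2$, so
\[ \Big\|\sum_l\Delta_lQ_l\Big\|^2=\Big\|\sum_l\Delta_lQ_l\Delta_l^*\Big\|\leq4m. \]
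With $z=\frac1m\sum_lz_l$ and $\gamma=2\sqrt\eta+2/\sqrt m$, it follows that $ka\approx_\gamma z$. As $z$ is self-adjoint, $\|[k,a]\|\leq2\gamma$. Now
\[ \|k^{1/2}ak^{1/2}-z\|\leq\|[k^{1/2},a]\|+\gamma. \]
By polynomial approximation of the square root, the right hand side tends to $0$ with $\gamma$, uniformly in $A$, $a$, and $k$.
\end{proof}

\section{Nuclear dimension and decomposition rank by positive maps}

\begin{definition}[\cite{KW,WZ2}]\label{DefDim}
A \Cs{} $A$ has $\dimnuc A\leq d$ if for every finite set $S\subset A$ and $\varepsilon>0$ there exist $F=\bigoplus_{i=0}^dF_i$, a completely positive contraction $\psi:A\to F$, and a map $\varphi:F\to A$ such that each $\varphi_i$ is a completely positive order zero contraction and $\|\varphi\circ\psi(a)-a\|<\varepsilon$ for $a\in S$. It has $\dr A\leq d$ if, in addition, $\varphi$ can be chosen contractive.
\end{definition}

\begin{proof}[Proof of Theorem \ref{ThmPositive}]
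For both dimensions, (i) $\Longrightarrow$ (ii) is immediate.

(ii) $\Longrightarrow$ (iii). If $\psi$ and $\varphi$ are contractive, then $\psi(A_+^1)\subset[0,1_F]$ and we take $e=1_F$. In the general case, let $S\subset A_+^1$ be finite and $\varepsilon\in(0,1)$. The positive elements of norm less than $1$ form an upward directed set \cite[Section 1.4]{Ped}. So there is $g\in A_+$ with $\|g\|<1$ and $(1-\varepsilon/2)a\leq g$ for all $a\in S$. Apply (ii) to $S\cup\{g\}$ with tolerance $\min\{\varepsilon/2,1-\|g\|\}$, and set $e=\psi(g)$. Then $\|\varphi(e)\|\leq1$. For $a\in S$, the element $(1-\varepsilon/2)\psi(a)$ belongs to $[0,e]$, and its image under $\varphi$ is at distance less than $\varepsilon$ from $a$.

(iii) $\Longrightarrow$ (i). It suffices to approximate a finite set $S\subset A_+^1$. Given $\varepsilon>0$, take $m$ and $\eta$ from Lemma \ref{LemRamp}. Applying (iii) to $\{f_l(a):a\in S,\ 1\leq l\leq m\}$ and $\eta$, we obtain $F$, $\varphi$, $e$, and elements $x_{a,l}\in[0,e]$ with $\varphi(x_{a,l})\approx_\eta f_l(a)$. Write $x^{(i)}$ for the $F_i$-component of $x\in F$, and set
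\[ k_i=\varphi_i(e^{(i)})\in A_+^1,\qquad x_a=\frac1m\sum_{l=1}^mx_{a,l}. \]
Then $\varphi(x_a)\approx_\eta a$. Since $\varphi$ is positive and $\varphi(e)\leq1$, for each $i$ we have
\begin{align*}
0&\leq\varphi_i(x_{a,l}^{(i)})\leq\varphi(x_{a,l})\leq f_l(a)+\eta,\\
0&\leq k_i-\varphi_i(x_{a,l}^{(i)})\leq\varphi(e-x_{a,l})\leq1-f_l(a)+\eta.
\end{align*}
Lemma \ref{LemRamp} therefore gives
\begin{equation}\label{key}
k_i^{1/2}ak_i^{1/2}\approx_\varepsilon\varphi_i(x_a^{(i)})\qquad(a\in S,\ i=0,\dots,d).
\end{equation}

Let $E_i$, $\theta_i$, $\sigma_i$, $\tau_i$ be given by Lemma \ref{LemRetract} for $\varphi_i$. Define completely positive contractions $\psi_i:A\to E_i$ by
\[ \psi_i(a)=\theta_i(k_i^{1/2}ak_i^{1/2}). \]
The contraction $\tau_i\circ\theta_i$ fixes the right hand side of \eqref{key}. Hence, for $a\in S$,
\[ \sum_{i=0}^d\tau_i\circ\psi_i(a)\approx_{(d+1)\varepsilon}\sum_{i=0}^d\varphi_i(x_a^{(i)})=\varphi(x_a)\approx_\varepsilon a. \]
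The maps $\bigoplus_i\psi_i$ and $\sum_i\tau_i$ show that $\dimnuc A\leq d$.

Suppose now that $e=1_F$. Then $k_i=\varphi_i(1_{F_i})$, and Lemma \ref{LemRetract} (ii) gives $\tau_i\circ\psi_i=\sigma_i\circ\theta_i$. The map $\sum_i\sigma_i:\bigoplus_iE_i\to A$ sends the unit to $\varphi(1_F)$, so it is contractive. The maps $\bigoplus_i\theta_i$ and $\sum_i\sigma_i$ show that $\dr A\leq d$.
\end{proof}

\begin{corollary}
If two \Cs s are linearly isometric, then they have the same nuclear dimension and the same decomposition rank.
\end{corollary}

\begin{proof}
Linearly isometric \Cs s are Jordan $*$-isomorphic \cite{PS}. A Jordan $*$-isomorphism and its inverse are positive isometries of order zero. Hence they transport condition (ii) of Theorem \ref{ThmPositive}, in either form.
\end{proof}

In the next proof, the polar decomposition step is a finite dimensional form of the structure theory of orthogonality preserving maps in \cite{BFGMP}.

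\begin{proof}[Proof of Theorem \ref{ThmUnital}]
Completely positive order zero maps preserve orthogonality \cite{WZ}, so the condition is necessary. For the converse we verify Theorem \ref{ThmPositive} (iii) with $e=1_F$. Let $S\subset A_+^1$ be finite and $\eta\in(0,1)$. Take $F$ and $\varphi$ as in the statement for the set $\{1\}\cup\{2a-1:a\in S\}$ and the tolerance $\eta$.

We first arrange that $\varphi$ is almost unital. Choose $y\in F^1$ with $\varphi(y)\approx_\eta1$. As $F$ is finite dimensional, $y=(u+u')/2$ for unitaries $u,u'\in F$. Then
\[ \Real\varphi(u)\geq2(1-\eta)-\Real\varphi(u')\geq1-2\eta. \]
Left multiplication by $u$ preserves $F^1$, the summands $F_i$, and orthogonality. Replacing $\varphi$ by $\varphi(u\,\cdot\,)$, we may assume that $\Real\varphi(1)\geq1-2\eta$. Then $\|\varphi(1)-1\|^2\leq\|2-2\Real\varphi(1)\|\leq4\eta$.

Next we show that $k_i=\varphi_i(1_{F_i})$ is almost positive. For a state $f$ of $A$, contractivity of $\varphi$ gives $\sum_i|f(k_i)|\leq1$, while $\sum_i\Real f(k_i)\geq1-2\eta$. Thus $|f(k_i)|-\Real f(k_i)\leq2\eta$ for each $i$, which implies
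\[ \Real f(k_i)\geq-\eta,\qquad|\Imag f(k_i)|\leq2\sqrt\eta. \]
So $k_i$ is within $3\sqrt\eta$ of the positive contraction $g_i=(\Real k_i)_+$. It follows that $\|k_i^*k_i-g_i^2\|\leq6\sqrt\eta$. Using $\|v^{1/2}-w^{1/2}\|\leq\|v-w\|^{1/2}$ for positive $v$ and $w$, we obtain
\begin{equation}\label{abs}
\big\|k_i-|k_i|\big\|\leq3\eta^{1/2}+\sqrt6\,\eta^{1/4}\leq6\eta^{1/4}.
\end{equation}

Let $k_i=w_i|k_i|$ be the polar decomposition in $A^{**}$, and put $\varphi_i'(x)=w_i^*\varphi_i(x)$. For a projection $p\in F_i$, the sum $k_i=\varphi_i(p)+\varphi_i(1_{F_i}-p)$ is orthogonal. Hence
\[ \varphi_i'(p)=|\varphi_i(p)|\in A_+,\qquad w_i\varphi_i'(p)=\varphi_i(p). \]
If $p$ and $q$ are orthogonal projections, then $|\varphi_i(p)||\varphi_i(q)|=0$. By the spectral theorem in $F_i$, the map $\varphi_i':F_i\to A$ is positive, has order zero, and satisfies $\varphi_i=w_i\varphi_i'$. For $0\leq x\leq1_{F_i}$ we have $\varphi_i'(x)^2\leq\varphi_i'(x)\leq|k_i|$, so \eqref{abs} gives
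\[ \|\varphi_i(x)-\varphi_i'(x)\|^2\leq\big\|(w_i-1)|k_i|(w_i-1)^*\big\|\leq12\eta^{1/4}. \]
Thus $\varphi'=\sum_i\varphi_i'$ satisfies $\|\varphi-\varphi'\|\leq\gamma$, where $\gamma=16(d+1)\eta^{1/8}$. The map $\varphi''=(1+\gamma)^{-1}\varphi'$ is a positive contraction, it has order zero on each $F_i$, and $\|\varphi-\varphi''\|\leq2\gamma$.

Finally, for $a\in S$ choose $y_a\in F^1$ with $\varphi(y_a)\approx_\eta2a-1$. Then $x_a=(1+\Real y_a)/2$ belongs to $[0,1_F]$. As $\varphi''$ is self-adjoint,
\[ \|\varphi''(x_a)-a\|\leq\tfrac12\|\varphi''(1)-1\|+\tfrac12\|\varphi''(y_a)-(2a-1)\|\leq\sqrt\eta+\tfrac12\eta+2\gamma. \]
The right hand side tends to $0$ with $\eta$, which completes the proof.
\end{proof}

\section{Examples of approximations without positivity}

The examples in Theorem \ref{ThmExample} rest on an absorption lemma. It combines ideas familiar from Kasparov's version of Voiculescu's theorem \cite{Kas} and from the homotopy invariance of quasidiagonality \cite{Vo}, and we include a direct proof. For a unital \Cs{} $B$ we regard $M_N$ as the scalar matrices in $M_N(B)$.

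\begin{lemma}\label{LemAbsorb}
Let $B$ be a unital nuclear \Cs, $S\subset B$ a finite set, and $\varepsilon>0$. There exist $N\in\N$, a completely positive contraction $\rho:B\to M_N$, and a unitary $U\in M_{N+1}(B)$ such that
\[ U(0\oplus\rho(b))U^*\approx_\varepsilon b\oplus\rho(b)\quad\text{for }b\in S. \]
\end{lemma}

\begin{proof}
By linearity we may assume that $S$ is a self-adjoint set of unitaries. Choose $\eta>0$ and $m\in\N$ with $4\eta+1/m\leq\varepsilon$. By nuclearity there are unital completely positive maps $\alpha_0:B\to M_n$ and $\beta:M_n\to B$ with $\|\beta\circ\alpha_0(b)-b\|\leq\eta^2/2$ for $b\in S$, see \cite[Chapter 2]{BO}. Factoring the Choi matrix of $\beta$, we find a column $v\in M_{n^2,1}(B)$ with $\beta(x)=v^*(x\otimes1_n)v$. In particular $v^*v=1$. Set $\alpha(b)=\alpha_0(b)\otimes1_n$. For $b\in S$,
\[ \|\alpha(b)v-vb\|^2\leq\big\|2-2\Real\big(b^*v^*\alpha(b)v\big)\big\|\leq\eta^2. \]
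Using this for $b$ and $b^*$, and writing $p=vv^*$, we get
\begin{equation}\label{split}
\alpha(b)\approx_{2\eta}vbv^*+(1-p)\alpha(b)(1-p).
\end{equation}

Put $t_l=1-l/m$, $N=mn^2$, and $\rho(b)=\bigoplus_{l=1}^mt_l\alpha(b)$. In the module $B\oplus\bigoplus_{l=1}^mB^{n^2}$, let $v_0$ be the inclusion of the first summand, and for $l\geq1$ let $v_l$ be the copy of $v$ in the $l$-th block. These isometries have orthogonal ranges. With $Q=1-\sum_{l=0}^mv_lv_l^*$, the element
\[ U=v_mv_0^*+\sum_{l=1}^mv_{l-1}v_l^*+Q \]
is a unitary in $M_{N+1}(B)$. Let $\Gamma(b)=Q(0\oplus\rho(b))Q$. By \eqref{split} and $t_m=0$, for $b\in S$ we have
\begin{align*}
U(0\oplus\rho(b))U^*&\approx_{2\eta}\sum_{l=0}^{m-1}t_{l+1}v_lbv_l^*+\Gamma(b),\\
b\oplus\rho(b)&\approx_{2\eta}\sum_{l=0}^{m-1}t_lv_lbv_l^*+\Gamma(b).
\end{align*}
The right hand sides differ by at most $1/m$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExample}]
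Let $S\subset A$ be finite and $\varepsilon>0$. All maps below have norm at most $3$, so after a small perturbation we may assume that $S\subset M_r(B)$ for some $r$. Replacing $B$ by $M_r(B)$, we may assume that $S$ lies in the corner $B=qAq$, where $q=1_B\otimes e_{11}$. Take $N$, $\rho$, $U$ from Lemma \ref{LemAbsorb}, and extend $\rho$ to $A^\sim$ by $\rho(a)=\rho(qaq)$.

Define a $*$-homomorphism $\pi_0:M_N\oplus M_N\to M_{2N+1}(B)\subset A$ by
\[ \pi_0(x,y)=U(0\oplus x)U^*\oplus y. \]
Let $\pi_1$ be its conjugate by the permutation matrix which exchanges the two blocks of size $N$. For $b\in S$,
\begin{align*}
\pi_0(\rho(b),-\rho(b))&\approx_\varepsilon b\oplus\rho(b)\oplus(-\rho(b)),\\
\pi_1(\rho(b),-\rho(b))&\approx_\varepsilon b\oplus(-\rho(b))\oplus\rho(b).
\end{align*}
The average of the right hand sides is $b$. To obtain (i), take
\[ F_i=M_N\oplus M_N,\qquad\psi_i(a)=(\rho(a),-\rho(a)),\qquad\varphi_i=\tfrac12\pi_i\qquad(i=0,1). \]
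To obtain (ii), take
\[ F_i=M_N,\qquad\psi_i=\rho,\qquad\varphi_i(x)=\tfrac12\pi_i(x,-x)\qquad(i=0,1). \]
In both cases $\psi=\psi_0\oplus\psi_1$ and $\varphi=\varphi_0+\varphi_1$ are self-adjoint complete contractions with the required properties.

For the unitization, we may likewise assume that the given finite set consists of elements $b+\lambda(1-q)$ with $b\in S$ and $\lambda\in\C$. Let $\chi$ be the character of $A^\sim$ which vanishes on $A$. Take $F=M_N\oplus M_N\oplus\C$ and
\begin{gather*}
\psi(a)=(\rho(a),-\rho(a),\chi(a)),\\
\varphi_0(x)=U(0\oplus x)U^*,\qquad\varphi_1(x)=0\oplus x,\qquad\varphi_2(\lambda)=\lambda(1-q).
\end{gather*}
Then $\varphi\circ\psi(b+\lambda(1-q))\approx_\varepsilon b+\lambda(1-q)$, as required.
\end{proof}

\begin{remark}
In Theorem \ref{ThmExample} (i), the upward map is an average of two $*$-homomorphisms. If the downward maps are completely positive contractions, then convex combinations of a bounded number of completely positive order zero contractions occur only for AF algebras, by a theorem of J. Castillejos \cite{Cas}. Thus the positivity of $\psi$ makes the difference between AF algebras and a class containing $B\otimes\cK$ for every unital nuclear $B$. The nuclearity of $B$ cannot be omitted, see \cite[Section 2.2]{Jab}.
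\end{remark}

\end{document}
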